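\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\bs}{\backslash}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\Yn}{Y^{\natural}}
\newcommand{\urho}{\underline{\rho}}
\newcommand{\htau}{\widehat{\tau}}
\newcommand{\hDelta}{\widehat{\Delta}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\aabs}[1]{\lVert#1\rVert}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Res}{Res}
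\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Coarse expansions of the Fourier--Jacobi relative trace formulae: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boisseau, Lu and Xue established the coarse spectral and geometric expansions of Liu's relative trace formulae for Fourier--Jacobi periods. We give a short proof of their theorem, for all Schwartz test functions, in which general linear and unitary groups are treated together. An induction on the automorphic kernel and Poisson summation replace the analysis on Jacobi groups.
\end{abstract}

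\maketitle
\tableofcontents

\section{Introduction}

The conjectures of Gan, Gross and Prasad~\cite{GGP} relate periods of automorphic forms on classical groups to central $L$-values. For Bessel periods on unitary groups they were proved with the relative trace formulae of Jacquet and Rallis. The coarse expansions of those formulae are due to Zydor~\cite{Zyd}, and their spectral side was extended to Schwartz functions by Beuzart-Plessis, Chaudouard and Zydor~\cite{BPCZ}. For Fourier--Jacobi periods, which involve a theta series, Liu~\cite{Liu} proposed another pair of trace formulae. Xue~\cite{Xue} compared them under local hypotheses, and Boisseau, Lu and Xue~\cite{BLX1,BLX2,BLX3} then proved the conjecture in general.

The analytic foundation of that series is the main result of~\cite{BLX1}, the coarse expansion of Liu's two formulae. The purpose of this paper is to give a simpler proof of it.

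\subsection{The relative trace formulae}\label{ss:intro}

Let $E/F$ be a quadratic extension of number fields with quadratic character $\eta$, and let $(V,q_V)$ be a nondegenerate skew-Hermitian space of dimension $n$ over $E$. We treat two cases at once, with $G=H\times H$ and the following data.
\[
\begin{array}{c|c|c}
 &\text{linear case}&\text{unitary case}\\ \hline
H&\Res_{E/F}\GL_n&\U(V)\\
Y\subset\Yn&\GL_{n,F}\subset\GL_{n+1,F}&\U(V)=\U(V)\\
X&H\times Y&\U(V)\\
\bx,\by\in G\text{ attached to }(x,y)\in X\times Y&(h,h),\ (y,y'),\text{ where }x=(h,y')&(x,x),\ (y,y)\\
\xi(x,y)&\eta(\det yy')^{n+1}&1
\end{array}
\]
Test functions are Schwartz functions $f_+$ on $G_+(\bA)$, where $G_+=G\times W_+$ and $W_+$ is a vector space. The group $X(\bA)\times Y(\bA)$ acts on them. For $f_+=f\otimes\Phi$, the kernel $K_{f_+}(x,y)$ is the automorphic kernel $K_f(\bx,\by)$ multiplied by one theta function in the linear case, and by two in the unitary case.

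There are variants $K_{f_+,P,\bullet}$ of this kernel. Here $P$ runs over a finite set $\cF$ of parabolic subgroups of $\Yn$. The symbol $\bullet$ is a cuspidal datum $\chi\in\fX(G)$, or a rational point $\fo$ of a categorical quotient $\cA$, or is empty. The definitions are those of~\cite{BLX1} and are recalled in Sections~\ref{s:theta}--\ref{s:geom}. The modified kernels and their integrals are
\begin{gather}
K^T_{f_+,\bullet}(x,y)=\sum_{P\in\cF}\epsilon_P
\sum_{\substack{\gamma\in P_X(F)\bs X(F)\\ \delta\in P_Y(F)\bs Y(F)}}
\htau_P(H_0(\delta y)-T_P)\,K_{f_+,P,\bullet}(\gamma x,\delta y),\label{eq:KT}\\
I^T_\bullet(f_+)=\int_{[X]\times[Y]}K^T_{f_+,\bullet}(x,y)\,\xi(x,y)\rd x\rd y.\notag
\end{gather}
We write $F^{\Yn}(\cdot,T)$ for Arthur's characteristic function of the truncated Siegel set of $\Yn$.

\begin{theorem}[Boisseau--Lu--Xue]\label{thm:main}
In both cases the following assertions hold for $f_+\in\cS(G_+(\bA))$.
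\begin{enumerate}
\item For each $N$ there is a continuous seminorm $\nu$ such that, for all sufficiently positive $T$,
\[
\sum_{\chi}\bigl|K^T_{f_+,\chi}(x,y)-F^{\Yn}(y,T)K_{f_+,\chi}(x,y)\bigr|
\le\nu(f_+)\,e^{-N\abs{T}}\aabs{x}_X^{-N}\aabs{y}_Y^{-N}.
\]
For each such $T$, the sum $\sum_\chi\int_{[X]\times[Y]}\abs{K^T_{f_+,\chi}}$ is finite and is a continuous seminorm. Both statements remain true with $\fo\in\cA(F)$ in place of $\chi$.
\item For sufficiently positive $T$, the integral $I^T_\bullet(f_+)$ agrees with an exponential polynomial in $T$ whose purely polynomial part is a constant $I_\bullet(f_+)$.
\item The linear form $I_\bullet$ is continuous, and $I_\bullet((x,y)\cdot f_+)=\xi(x,y)I_\bullet(f_+)$.
\item We have the identity of absolutely convergent sums
\[
\sum_{\chi\in\fX(G)}I_\chi(f_+)=I(f_+)=\sum_{\fo\in\cA(F)}I_\fo(f_+).
\]
\end{enumerate}
\end{theorem}

This contains the two coarse trace formulae~\cite[Theorems~6.7 and~8.7]{BLX1}, together with the results that give them meaning, namely Theorems~5.8, 5.10, 6.6, 7.6, 8.6 and Propositions~5.12, 7.5 of that paper. The Gan--Gross--Prasad conjecture itself is announced in~\cite{BLX1} but proved only in~\cite{BLX3}, and is not our subject. Neither are the two auxiliary truncations prepared in~\cite[\S\S5.5, 7.5]{BLX1} for later use.

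\subsection{The truncation}

To our knowledge the proof in~\cite{BLX1} is the only earlier one. It develops parabolic subgroups and constant terms for Jacobi groups, and realizes the modified kernel as the kernel of a chain of operators between spaces of measures and of families of weighted Schwartz functions. It relies on the cuspidal decomposition of such spaces and on the relative truncation theorem of~\cite{BPCZ}. The dependence on $T$ and the invariance are then obtained by parabolic descent, separately for each family of groups.

We use none of this. The argument rests on three observations.

First, the projection to a cuspidal datum does not move a function in the central directions of $[G]_P$. This makes $K_{f,P,\chi}$ decay away from the diagonal in those directions. A short induction then gives both the decay in all directions and the closeness of $K_{f,Q,\chi}$ to $K_{f,P,\chi}$ in the cusp of $P$ (Proposition~\ref{prop:kernel}).

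Second, the theta functions satisfy the same comparison in the cusp, by Poisson summation (Lemma~\ref{lem:theta}). Such pointwise estimates can be multiplied, so the kernel and the theta functions never have to be placed on a common group.

Third, after integration over $[X]$ each boundary term is homogeneous, with a nonzero exponent. A single identity then gives both the dependence on $T$ and the invariance, without descent of test functions.

The remaining ingredients are not new. The combinatorics of Section~\ref{s:spec} is Arthur's~\cite{Art78,Art81}. Its adaptation to $\GL_n\subset\GL_{n+1}$, and the role of the nonzero exponents, go back to Ichino--Yamana~\cite{IY} and Zydor~\cite{Zyd}; compare also~\cite[\S3.5]{BPCZ}. The decay in Proposition~\ref{prop:kernel}(1) can also be deduced from~\cite[Lemma~2.10.1.1]{BPCZ}, which we do not use. The reduction of the geometric side to the total kernel by cut-off functions is an idea of~\cite{BLX1}, and we include its proof.

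\subsection{Organization of the paper}

Section~\ref{s:prelim} states the classical facts that we need and estimates the automorphic kernel. Section~\ref{s:theta} treats theta functions. Sections~\ref{s:spec} and~\ref{s:geom} prove the spectral and geometric expansions. The last subsection is a complement, which expresses the distributions $I_\bullet$ by convergent integrals with no truncation.

\section{Notation and conventions}

\subsection{Fields and groups}

Let $\bA$ and $\bA_E$ be the adele rings of $F$ and $E$. Fix a nontrivial character $\psi$ of $F\bs\bA$, a character $\mu$ of $E^\times\bs\bA_E^\times$ extending $\eta$, and a nonzero element $\tau$ of $E^-=\ker\Tr_{E/F}$. Adelic groups carry Tamagawa measures.

For a connected reductive group $G$ we fix a minimal parabolic subgroup $P_0$, a maximal split torus $A_0\subset P_0$, and a maximal compact subgroup $\mathbf K$ in good position. We use Arthur's notation $\fa_P$, $A_P^\infty$, $H_P$, $\Delta_P^Q$, $\hDelta_P^Q$, $\tau_P^Q$, $\htau_P^Q$, with the index $0$ for $P_0$. For $t\in\fa_0$ we write $\abs{t}$ for its length and $t_P$ for its projection to $\fa_P$. Put $[G]_P=M_P(F)N_P(\bA)\bs G(\bA)$, and let $\delta_P$ be the modulus character. Let $\aabs{g}\ge1$ be a height on $G(\bA)$ and $\aabs{g}_P=\inf_{\gamma\in P(F)}\aabs{\gamma g}$. A parameter $T$ is \emph{sufficiently positive} if $\alpha(T)\ge\max(C,\varepsilon\abs{T})$ for every simple root $\alpha$, with $\varepsilon>0$ fixed and $C$ large.

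\subsection{Estimates}

An adelic Schwartz space is the inductive limit of Fr\'echet spaces, its \emph{steps}, obtained by fixing the support and the invariance at the finite places. A seminorm is continuous if it is so on each step. We therefore keep test functions in a fixed step. When an expression is linear in some test functions, the constant implied by $\ll$ is a product of continuous seminorms of those functions.

\begin{definition}
Let $\varphi$ and $d$ be functions of a tuple $z$ of adelic group elements, with $d$ real valued. Let $\aabs{z}$ be the product of the heights of these elements. We say that $\varphi$ is \emph{negligible in $d$} if there is an $N$ such that $\abs{\varphi(z)}\ll_r\aabs{z}^Ne^{-rd(z)}$ for every $r\ge0$.
\end{definition}

Taking geometric means of bounds gives two rules.
\begin{itemize}
\item[(N1)] If $\varphi$ is negligible in each of $d_1,\dots,d_k$, it is negligible in every $d\le C\bigl(1+\sum_i\max(d_i,0)\bigr)$.
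\item[(N2)] Let $\varphi(x,y)$ be negligible in $d$ and in $D\ge0$, where $\log\aabs{x}\ll1+\log\aabs{y}+D$. Then for each $N$ there is an $N'$ such that $\abs{\varphi}\ll_r\aabs{x}^{-N}\aabs{y}^{N'}e^{-rd}$ for every $r\ge0$.
\end{itemize}

\section{Preliminaries}\label{s:prelim}

In this section $G$ is any connected reductive group, and $P\subset Q$ are standard parabolic subgroups.

\subsection{Reduction theory}

Fix a large compact set $\Omega_0\subset P_0(\bA)^1$ and a large $c_0>0$, and put
\[
\fs^P=\Omega_0\,\{a\in A_0^\infty:\alpha(H_0(a))\ge-c_0\text{ for all }\alpha\in\Delta_0^P\}\,\mathbf K.
\]
Thus $\fs^Q\subset\fs^P$. We use the following classical facts. For (R1)--(R3) see~\cite[\S I.2]{MW}, \cite[\S6]{Art78} and~\cite[Appendix~A]{BP}. The fact (R4) is the approximation of a function by its constant term, see~\cite[I.2.10]{MW} or~\cite[Theorem~2.5.14.1]{BPCZ}.
\begin{itemize}
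\item[(R1)] We have $G(\bA)=P(F)\fs^P$, and $\fs^P\subset N_P(\bA)A_0^\infty\Omega$ for a compact set $\Omega$. On $\fs^{P_0}$ the functions $1+\log\aabs{g}$ and $1+\abs{H_0(g)}$ are bounded by multiples of each other.
\item[(R2)] There is a constant $C$ with the following property. If $x\in\fs^Q$, if $\gamma\in Q(F)$ is not in $P(F)$, and if $\gamma x\in\fs^P$, then $\alpha(H_0(\gamma x))\le C$ for some $\alpha\in\Delta_0^Q\setminus\Delta_0^P$.
\item[(R3)] There is an $N_1$ such that $\sum_{\gamma\in P(F)}\aabs{\gamma g}^{-N-N_1}\ll\aabs{g}_P^{-N}$ for all $N\ge0$. Moreover $\aabs{\cdot}_P^{-N_1}$ is integrable on $P(F)\bs G(\bA)$, and $\sum_{\gamma\in M_P(F)}\int_{N_P(\bA)}\aabs{\gamma n}^{-N_1}\rd n<\infty$.
\item[(R4)] Let $\Delta_0^Q\setminus\Delta_0^P=\{\alpha\}$. Given $N,r\ge0$ and an open compact subgroup $J\subset G(\bA_f)$, there are finitely many $\partial_i\in\mathcal U(\mathfrak g_\infty)$ such that, for all smooth right $J$-invariant $\varphi$ on $[G]_Q$ and all $y\in\fs^Q$,
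\[
\Bigl|\varphi(y)-\int_{[N_P]}\varphi(ny)\rd n\Bigr|\le\aabs{y}^Ne^{-r\alpha(H_0(y))}\max_i\sup_g\aabs{g}^{-N}\abs{\rR(\partial_i)\varphi(g)}.
\]
\end{itemize}

\subsection{Cuspidal data}

Let $p_\chi$ be the orthogonal projections of the Langlands decomposition $L^2([G]_P)=\widehat\bigoplus_{\chi\in\fX(G)}L^2_\chi([G]_P)$. We need two of its basic properties, see~\cite[Chapter~II]{MW} and~\cite[\S2.9]{BPCZ}.
\begin{itemize}
\item[(L1)] The operator $p_\chi$ commutes with right translations, with left translations by $A_P^\infty$, and with multiplication by bounded measurable functions of $H_P$.
\item[(L2)] If $\varphi\in L^2_\chi([G]_P)$ is a Schwartz function, then $E_P^Q\varphi=\sum_{\gamma\in P(F)\bs Q(F)}\varphi(\gamma\,\cdot)$ lies in $L^2_\chi([G]_Q)$.
\end{itemize}
The last assertion of (L1) holds because the pseudo-Eisenstein series that generate $L^2_\chi$ are stable under multiplication by the unitary characters $e^{i\lambda(H_P)}$.

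Let $c:\fX(G)\to\C$ be a function with $\abs{c}\le1$. The operator $p_c=\sum_\chi c_\chi p_\chi$ has norm at most $1$. For $f\in\cS(G(\bA))$ let $K^c_{f,P}$ be the kernel of $p_c\rR(f)$ on $L^2([G]_P)$. The characteristic function of $\chi$ gives $K_{f,P,\chi}$, and $c=1$ gives
\[
K_{f,P}(x,y)=\sum_{\gamma\in M_P(F)}\int_{N_P(\bA)}f(x^{-1}\gamma ny)\rd n.
\]
\emph{All our estimates are uniform in $c$.} Since $\sum_\chi\abs{z_\chi}=\sup_c\abs{\sum_\chi c_\chi z_\chi}$, a pointwise bound for a linear expression in $K^c$ is also a bound for the sum over $\chi$ of the absolute values.

\subsection{Automorphic kernel functions}

\begin{lemma}\label{lem:central}
The kernel $K^c_{f,P}$ is smooth and equals the absolutely convergent sum $\sum_\chi c_\chi K_{f,P,\chi}$. On $G(\bA)\times G(\bA)$ it is negligible in $\abs{H_P(x)-H_P(y)}$, with an exponent $N$ that depends only on $G$.
\end{lemma}

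\begin{proof}
Let $f$ be bi-invariant under $J$, and let $e_J$ be the Haar probability measure of $J$. A parametrix for an elliptic operator~\cite[\S4]{Art78} gives $e_J=\partial_1*g_1+\partial_2*g_2$, with $\partial_i\in\mathcal U(\mathfrak g_\infty)$ and $g_i\in C_c(G(\bA))$. Hence $f=\sum_{i,j}g_i^**f_{ij}*g_j$, where $f_{ij}=\partial_i^**f*\partial_j$ and $g^*(x)=\overline{g(x^{-1})}$. Put $u_{j,y}=K_{g_j,P}(\cdot,y)\in C_c([G]_P)$. Then
\begin{equation}\label{eq:matrix}
K^c_{f,P}(x,y)=\sum_{i,j}\int_{G(\bA)}f_{ij}(g)\,\langle p_c\rR(g)u_{j,y},u_{i,x}\rangle\rd g.
\end{equation}
This gives the expansion in $\chi$. It also shows that $K^c_{f,P}$ is smooth, its derivatives being the kernels of the derivatives of $f$.

We have $\aabs{u_{j,y}}_{L^2}^2=K_{g_j^**g_j,P}(y,y)$. Only elements $\gamma n$ of height $\ll\aabs{y}^2$ contribute to this value, so (R3) gives $\aabs{u_{j,y}}_{L^2}\ll\aabs{y}^{N_1}$.

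On the support of $u_{i,x}$ the function $H_P-H_P(x)$ is bounded. On the support of $\rR(g)u_{j,y}$ we have $\abs{H_P-H_P(y)}\ll1+\log\aabs{g}$. By (L1), the inner product in~\eqref{eq:matrix} therefore vanishes unless $\abs{H_P(x)-H_P(y)}\le C(1+\log\aabs{g})$. Consequently
\[
\abs{K^c_{f,P}(x,y)}\ll_r\aabs{x}^{N_1}\aabs{y}^{N_1}e^{-r\abs{H_P(x)-H_P(y)}}\sum_{i,j}\int_{G(\bA)}\abs{f_{ij}(g)}\,\aabs{g}^{Cr}\rd g.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:kernel}
On $\fs^Q\times\fs^Q$ we have the following assertions.
\begin{enumerate}
\item $K^c_{f,Q}(x,y)$ is negligible in $\abs{H_0(x)-H_0(y)}$.
\item If $P\subsetneq Q$, then $K^c_{f,Q}(x,y)-K^c_{f,P}(x,y)$ is negligible in $\min_{\alpha\in\Delta_0^Q\setminus\Delta_0^P}\alpha(H_0(y))$.
\end{enumerate}
\end{prop}

\begin{proof}
We prove both assertions by induction on $Q$, and write $K_P$ for $K^c_{f,P}$. For $Q=P_0$, Lemma~\ref{lem:central} suffices. In general, fix $\alpha\in\Delta_0^Q$ and define $P$ by $\Delta_0^P=\Delta_0^Q\setminus\{\alpha\}$. We claim that
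\begin{equation}\label{eq:ct}
\int_{[N_P]}K_Q(x,ny)\rd n=\sum_{\gamma\in P(F)\bs Q(F)}K_P(\gamma x,y).
\end{equation}
For $c=1$ this follows by unfolding the definition. By (1) for $P$, applied to $f$ and its derivatives, the functions $K_{f,P,\chi}(\cdot,y)=p_\chi K_{f,P}(\cdot,y)$ are Schwartz, and the sum of their absolute values is rapidly decreasing. So (L2) gives $p_cE_P^QK_{f,P}(\cdot,y)=E_P^QK_P(\cdot,y)$, and applying $p_c$ to the identity for $c=1$ proves~\eqref{eq:ct}.

By (R4) and Lemma~\ref{lem:central}, the difference between $K_Q(x,y)$ and the left side of~\eqref{eq:ct} is negligible in $\alpha(H_0(y))$. On the right side, the trivial coset contributes $K_P(x,y)$. Represent every other coset so that $\gamma x\in\fs^P$. Then $\alpha(H_0(\gamma x))\le C$ by (R2), whence
\[
\alpha(H_0(y))\le C'\bigl(1+\abs{H_0(\gamma x)-H_0(y)}\bigr).
\]
By (1) for $P$ and the rules (N1) and (N2), we obtain
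\[
\abs{K_P(\gamma x,y)}\ll_r\aabs{\gamma x}^{-N_1}\aabs{y}^{N'}e^{-r\alpha(H_0(y))},
\]
with $N'$ independent of $r$. These bounds can be summed by (R3). This proves (2) for our $P$. The general case of (2) follows by removing simple roots one at a time.

Since $\overline{K^c_{f,P}(y,x)}=K^{\bar c}_{f^*,P}(x,y)$, the difference $K_Q-K_P$ is also negligible in $\alpha(H_0(x))$. Put $t=H_0(x)-H_0(y)$. Both $\alpha(H_0(x))$ and $\alpha(H_0(y))$ are at least $-c_0$, so by (N1) the difference $K_Q-K_P$ is negligible in $\abs{\alpha(t)}$. So is $K_P$, by induction. Hence $K_Q$ is negligible in $\abs{\alpha(t)}$ for every $\alpha\in\Delta_0^Q$. It is negligible in $\abs{t_Q}$ by Lemma~\ref{lem:central}. These quantities together control $\abs{t}$, and (N1) gives (1).
\end{proof}

\section{Theta functions}\label{s:theta}

\subsection{Parabolic subgroups}

We return to the two cases of Subsection~\ref{ss:intro}. In the linear case put $m=n$, use upper triangular Borel subgroups and standard maximal compact subgroups, and embed $Y$ in $\Yn$ by $y\mapsto\operatorname{diag}(y,1)$. In the unitary case let $m$ be the Witt index, and write
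\[
V=\operatorname{span}(e_1,\dots,e_m)\oplus V_{\mathrm{an}}\oplus\operatorname{span}(e_1^\vee,\dots,e_m^\vee),
\]
where the $(e_i,e_i^\vee)$ are hyperbolic pairs. Here $P_0$ is the stabilizer of the flag defined by $e_1,\dots,e_m$.

In both cases $H$ and $Y$ share the diagonal split torus $A_0=\mathbb G_m^m$. We identify their spaces $\fa_0$ with $\fa=\R^m$, so that $H_0(a)=(\log\abs{a_i})_i$. We choose their Siegel sets compatibly with $Y\subset H$, and use product Siegel sets for $G$ and $X$. We also identify $\fa$ with the space $\fa_0$ of $\Yn$ modulo the center. In the linear case the roots of $\Yn$ are then the forms $t_i-t_j$ and $\pm t_i$. In the unitary case they include the forms $\pm2t_i$.

Let $\cF$ be the set of semistandard parabolic subgroups of $\Yn$ whose intersection with $Y$ is standard. This is the index set of~\cite{BLX1}, where its members are viewed as subgroups of a Jacobi group. Each $P\in\cF$ determines the following objects.
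\begin{itemize}
\item A subspace $\fa_P\subset\fa$ and an open chamber $\fa_P^+\subset\fa_P$. We have $\fa_P=0$ exactly when $P=\Yn$. Put $\epsilon_P=(-1)^{\dim\fa_P}$, $\epsilon_P^Q=\epsilon_P\epsilon_Q$, and $H_P(y)=H_0(y)_P$ for $y\in Y(\bA)$.
\item Standard parabolic subgroups $P_H$ and $P_Y=P\cap Y$, given by the roots that are nonnegative on $\fa_P^+$. Their products give $P_G$ and $P_X$.
\item Signs $s_i(P)\in\{1,0,-1\}$, where $s_i(P)$ is the sign of $t_i$ on $\fa_P^+$. The value $-1$ occurs only in the linear case. If $P\subset Q$ and $s_i(Q)\ne0$, then $s_i(P)=s_i(Q)$.
\end{itemize}
For $P\subsetneq Q$ in $\cF$ and $t\in\fa$, put
\[
d_P^Q(t)=\min\{\beta(t):\beta\text{ is a root of }\Yn\text{ in }N_P\cap M_Q\}.
\]
The roots in this minimum include those of $\Delta_0^{Q_H}\setminus\Delta_0^{P_H}$. They also include a positive multiple of $s_i(P)t_i$ whenever $s_i(P)\ne s_i(Q)$.

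\subsection{Theta functions}

In the linear case let $W$ be the space of row vectors of length $n$ over $E$. The group $H(\bA)$ acts on $\cS(W(\bA))$ by
\[
\omega(h)\phi(w)=\mu(\det h)^{-1}\abs{\det h}_E^{1/2}\phi(wh).
\]
In the unitary case fix a polarization $V_{\mathrm{an}}=L_{\mathrm{an}}\oplus W_0$ for $\Tr_{E/F}\circ q_V$. Put $L=\operatorname{span}(e_i)\oplus L_{\mathrm{an}}$ and $W=\operatorname{span}(e_i^\vee)\oplus W_0$. Let $\omega=\omega_{\psi,\mu}$ and $\omega^\vee=\omega_{\psi^{-1},\mu^{-1}}$ be the Weil representations on $\cS(W(\bA))$. What we say about $\omega$ applies equally to $\omega^\vee$.

In both cases $W=E^m\oplus W_0$, with $W_0=0$ in the linear case. An element $a\in A_0^\infty$ with $H_0(a)=t$ acts by
\begin{equation}\label{eq:torus}
\omega(a)\phi(w_1,\dots,w_m,w_0)=e^{t_1+\dots+t_m}\phi(a_1w_1,\dots,a_mw_m,w_0).
\end{equation}
Define a distribution $\ell_P$ on $W(\bA)$ one variable at a time:
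\begin{itemize}
\item put $w_i=0$ if $s_i(P)=1$;
\item sum over $w_i\in E$ if $s_i(P)=0$, and sum over $w_0\in W_0(F)$;
\item integrate over $w_i\in\bA_E$ if $s_i(P)=-1$.
\end{itemize}
The theta function attached to $P$ is $\theta_P(h,\phi)=\ell_P(\omega(h)\phi)$.

This function is left invariant under $M_{P_H}(F)N_{P_H}(\bA)$. In the linear case this is a change of variables. In the unitary case let $s_i(P)=1$ exactly for $i\le k$. In the mixed model~\cite[\S7]{GI}, restriction to $w_1=\dots=w_k=0$ intertwines the action of the stabilizer of $\operatorname{span}(e_1,\dots,e_k)$ with the product of $\mu(\det)\abs{\det}_E^{1/2}$ on $\GL_k$ and the Weil representation of the smaller unitary group, whose theta distribution is invariant under rational points. Finally, \eqref{eq:torus} gives
\begin{equation}\label{eq:thetahom}
\theta_P(ah,\phi)=e^{\sum_is_i(P)t_i}\,\theta_P(h,\phi),\qquad a\in A_0^\infty,\quad t=H_0(a)\in\fa_P.
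\end{equation}

\begin{lemma}\label{lem:theta}
On $\fs^{Q_H}$, the function $\theta_Q(h,\phi)$ is bounded by a power of $\aabs{h}$. If $P\subsetneq Q$, then $\theta_Q(h,\phi)-\theta_P(h,\phi)$ is negligible in $d_P^Q(H_0(h))$ on the same set.
\end{lemma}

\begin{proof}
Both functions are left $N_{Q_H}(\bA)$-invariant, and $\omega(\Omega)$ is equicontinuous for $\Omega$ compact. By (R1) we may therefore take $h=a\in A_0^\infty$. Put $t=H_0(a)$.

Take the Fourier transform of $\phi$ in the variables $w_i$ with $s_i(P)=-1$. It turns integration into evaluation at $0$, it preserves summation by Poisson's formula, and it replaces $t_i$ by $-t_i$. So we may assume that no sign equals $-1$. Then $\theta_Q(a,\phi)$ is a sum of values of~\eqref{eq:torus} at points of a fixed lattice in $W(F_\infty)$. For $N$ large, the sum of $(1+\abs{aw})^{-N}$ over this lattice is bounded by a power of $\aabs{a}$. This proves the first assertion, for which one takes $P=Q$.

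The difference $\theta_Q-\theta_P$ retains only the points with $w_i\ne0$ for some $i$ such that $s_i(P)=1$ and $s_i(Q)=0$. For such a point $\abs{aw}\gg e^{t_i/[F:\Q]}$, and $d_P^Q(t)$ is at most $t_i$ or $2t_i$. The second assertion follows from the rapid decay of $\phi$.
\end{proof}

\section{The coarse spectral expansion}\label{s:spec}

\subsection{Notation}

We use the following notation from now on.
\begin{itemize}
\item In the linear case $W_+=W$ and $\omega_+(x,y)=\omega(h)$, where $x=(h,y')$. In the unitary case $W_+=W\times W$ and $\omega_+(x,y)=\omega^\vee(x)\otimes\omega(y)$, and we write $\ell_P$ also for $\ell_P\otimes\ell_P$.
\item The action on test functions is $((x,y)\cdot f_+)(g,\cdot)=\omega_+(x,y)f_+(\bx^{-1}g\by,\cdot)$.
\item For $f_+=f\otimes\Phi$ put
\[
K^c_{f_+,P}(x,y)=K^c_{f,P_G}(\bx,\by)\,\ell_P(\omega_+(x,y)\Phi).
\]
By the Schwartz kernel theorem, each step of $\cS(G_+(\bA))$ lies in a completed projective tensor product of steps of $\cS(G(\bA))$ and $\cS(W(\bA))$. So this definition extends by continuity to all $f_+$, as does every estimate proved for pure tensors. The special values of $c$ give $K_{f_+,P,\chi}$ and $K_{f_+,P}$. By (L1),
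\begin{equation}\label{eq:equiv}
K^c_{(x_0,y_0)\cdot f_+,P}(x,y)=K^c_{f_+,P}(xx_0,yy_0).
\end{equation}
\item We abbreviate $K_P=K^c_{f_+,P}$ and put
\[
\kappa_P(x,y)=\sum_{\gamma\in P_X(F)\bs X(F)}K_P(\gamma x,y).
\]
\item For $P\in\cF$, the point $T_P$ is the projection to $\fa_P$ of $wT$, where $w$ is a Weyl element that carries the standard minimal parabolic subgroup of $\Yn$ into $P$.
\end{itemize}

\subsection{Technical preparations}

\begin{prop}\label{prop:kappa}
Let $P\subsetneq Q$ be in $\cF$. For each $N$ there is an $N'$ such that, for all $r\ge0$, $x\in X(\bA)$ and $y\in\fs^{Q_Y}$,
\[
\abs{\kappa_Q(x,y)}\ll\aabs{x}_X^{-N}\aabs{y}^{N'},\qquad
\abs{\kappa_Q(x,y)-\kappa_P(x,y)}\ll_r\aabs{x}_X^{-N}\aabs{y}^{N'}e^{-rd_P^Q(H_0(y))}.
\]
The first bound also holds when $Q$ is minimal.
\end{prop}

\begin{proof}
Let $D(x,y)$ be the sum of the distances $\abs{H_0(x_j)-H_0(y)}$, where $x_j$ runs over the one or two components of $x$. Put $d=d_P^Q(H_0(y))$.

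We first work on $\fs^{Q_X}\times\fs^{Q_Y}$, and may assume that $f_+$ is a pure tensor. By Proposition~\ref{prop:kernel}(1) and Lemma~\ref{lem:theta}, both $K_Q$ and $K_P$ are negligible in $D$. Pass from $K_Q$ to $K_P$ by changing one factor at a time. The function $d_P^Q$ is Lipschitz, so Proposition~\ref{prop:kernel}(2) and Lemma~\ref{lem:theta} show that each change is negligible in $d-CD$ for a constant $C$. By (N1), the difference $K_Q-K_P$ is negligible in $d$.

Now let $x$ be arbitrary, and represent each coset $\gamma\in Q_X(F)\bs X(F)$ so that $\gamma x\in\fs^{Q_X}$. The first bound follows from (N2) and (R3). For the second, write
\[
\kappa_Q(x,y)-\kappa_P(x,y)=\sum_\gamma\Bigl((K_Q-K_P)(\gamma x,y)-\sum_{\gamma'}K_P(\gamma'\gamma x,y)\Bigr),
\]
where $\gamma'$ runs over the nontrivial cosets in $P_X(F)\bs Q_X(F)$, represented so that $\gamma'\gamma x\in\fs^{P_X}$. By (R2), some root in the minimum defining $d_P^Q$ is at most $C$ at some component of $H_0(\gamma'\gamma x)$. Hence $d\le C'(1+D(\gamma'\gamma x,y))$. So every term, viewed as a function of its own argument $x'=\gamma x$ or $\gamma'\gamma x$ and of $y$, is negligible in both $D$ and $d$. By (N2) it is $\ll_r\aabs{x'}^{-N-N_1}\aabs{y}^{N'}e^{-rd}$. We sum these bounds by (R3).
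\end{proof}

We next recall Arthur's combinatorial lemmas for the group $\Yn$. Let $B\subset P$ be semistandard parabolic subgroups with $B$ minimal. By definition $F^P(g,T)=1$ if there is a $\delta\in P(F)$ such that
\begin{equation}\label{eq:F}
\beta(H_B(\delta g))\ge-c_0\quad(\beta\in\Delta_B^P),\qquad
\varpi(H_B(\delta g)-T_B)\le0\quad(\varpi\in\hDelta_B^P),
\end{equation}
and $F^P(g,T)=0$ otherwise. If $B\in\cF$, then $H_B=H_0$ on $Y(\bA)$. Let $T$ be sufficiently positive. For (A1)--(A3) see~\cite[\S\S5--6]{Art78} and~\cite[Lemme~2.10.6]{LW}; for (A4) see~\cite[\S2]{Art81}.
\begin{itemize}
\item[(A1)] For semistandard $P\subset Q$ and $\delta\in Q(F)$, the number $F^P(\delta g,T)\tau_P^Q(H_P(\delta g)-T_P)$ depends on $(P,\delta)$ only through $\delta^{-1}P\delta$. It equals $1$ for exactly one parabolic subgroup $\delta^{-1}P\delta$ of $Q$. Moreover, $\htau_P^Q(H_P(\delta g)-T_P)\neq0$ for only finitely many $\delta\in P(F)\bs Q(F)$.
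\item[(A2)] Given $B\subset Q$ and $t\in\fa$, some $P$ between $B$ and $Q$ satisfies $\tau_P^Q(t)=1$ and $\varpi(t)\le0$ for all $\varpi\in\hDelta_B^P$.
\item[(A3)] Fix $R$. There are characteristic functions $\sigma_{P_1}^{P_2}$, for $P_1\subset P_2\subset R$, such that $\tau_{P_1}^P\htau_P^R=\sum_{P\subset P_2\subset R}\sigma_{P_1}^{P_2}$. We have $\sigma_R^R=1$, and $\sigma_{P_1}^{P_1}=0$ for $P_1\ne R$. If $P_1\ne P_2$ and $\sigma_{P_1}^{P_2}(t)=1$, then the numbers $\beta(t_{P_1})$, for $\beta\in\Delta_{P_1}^{P_2}$, are positive, and $\abs{t_{P_1}-t_R}$ is bounded by a constant times their maximum.
\item[(A4)] There are bounded functions $\Gamma'_Q(t,t')$ on $\fa_Q\times\fa_Q$, with compact support in $t$ uniformly for bounded $t'$, such that
\[
\htau_P(t-t')=\sum_{Q\supset P}\epsilon_Q\,\htau_P^Q(t)\,\Gamma'_Q(t_Q,t'_Q),\qquad
\int_{\fa_Q}\Gamma'_Q(t,t')e^{\lambda(t)}\rd t=\sum_{R\supset Q}c_{Q,R}(\lambda)e^{\lambda(t'_R)}.
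\]
Here the $c_{Q,R}$ are rational functions of $\lambda$ that do not depend on $t'$.
\end{itemize}

The next lemma restricts (A1) to $Y$; compare~\cite[\S2]{IY}.

\begin{lemma}\label{lem:partition}
Let $Q\in\cF$ and $y\in Y(\bA)$.
\begin{enumerate}
\item We have
\[
\sum_{P\in\cF,\ P\subset Q}\ \sum_{\delta\in P_Y(F)\bs Q_Y(F)}F^P(\delta y,T)\,\tau_P^Q(H_0(\delta y)-T_P)=1.
\]
\item If $y\in\fs^{Q_Y}$ and $F^Q(y,T)=1$, then \eqref{eq:F} holds for $P=Q$, $g=y$, $\delta=1$ and some minimal $B\in\cF$ contained in $Q$. In particular $\abs{H_0(y)-H_Q(y)}\ll1+\abs{T}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $\delta^{-1}P\delta$ meets $Y$ in $\delta^{-1}P_Y\delta$, so it determines the coset of $\delta$, and then $P$. By (A1) the sum is at most $1$.

We may assume that $y\in\fs^{Q_Y}$. Put $t=H_0(y)$. There is a minimal $B\in\cF$ contained in $Q$ such that $\beta(t)\ge-c_0$ for all $\beta\in\Delta_B^Q$. In the unitary case take $B=P_0$. In the linear case keep the natural order of $1,\dots,n$, and place $n+1$ within its block of $Q$ just before the first $i$ with $t_i<0$, or last if there is no such $i$. Apply (A2) to $t-T_B$. For the resulting $P$, the conditions~\eqref{eq:F} hold with $\delta=1$, and the term indexed by $(P,1)$ equals $1$. This proves (1). If $F^Q(y,T)=1$, then uniqueness forces $P=Q$, which proves (2).
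\end{proof}

\subsection{A modified kernel}

For $R\in\cF$ put
\[
K^{R,T}(x,y)=\sum_{P\in\cF,\ P\subset R}\epsilon_P^R\sum_{\delta\in P_Y(F)\bs R_Y(F)}\htau_P^R(H_0(\delta y)-T_P)\,\kappa_P(x,\delta y).
\]
This is a finite sum by (A1). For $R=\Yn$ it is the modified kernel~\eqref{eq:KT}, and the condition on $H_R(y)$ below is empty.

\begin{theorem}\label{thm:conv}
Let $H_R(y)$ stay in a fixed bounded set. For every $N$, uniformly in sufficiently positive $T$, we have
\[
\abs{K^{R,T}(x,y)-F^R(y,T)\kappa_R(x,y)}\ll e^{-N\abs{T}}\aabs{x}_X^{-N}\aabs{y}_{R_Y}^{-N}.
\]
For fixed $T$ we have $\abs{K^{R,T}(x,y)}\ll\aabs{x}_X^{-N}\aabs{y}_{R_Y}^{-N}$.
\end{theorem}

\begin{proof}
The second bound follows from the first, by Lemma~\ref{lem:partition}(2) and Proposition~\ref{prop:kappa}. To prove the first, insert Lemma~\ref{lem:partition}(1) in the term indexed by $P$, and apply (A3). The difference to be estimated becomes
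\[
\sum_{P_1\subsetneq P_2\subset R}\ \sum_{\delta\in P_{1,Y}(F)\bs R_Y(F)}F^{P_1}(\delta y,T)\,\sigma_{P_1}^{P_2}(H_0(\delta y)-T_{P_1})\sum_{P_1\subset P\subset P_2}\epsilon_P^R\,\kappa_P(x,\delta y),
\]
where $P_1\in\cF$. Choose the representatives so that $\delta y\in\fs^{P_{1,Y}}$, and rename $\delta y$ as $y$. By (R3) it suffices to bound the innermost sum by $e^{-N\abs{T}}\aabs{x}_X^{-N}\aabs{y}^{-N}$, for every $N$, when the two characteristic functions are nonzero.

Take $B\subset P_1$ as in Lemma~\ref{lem:partition}(2), and put $t=H_0(y)-T_B$ and $S=\Delta_B^{P_2}\setminus\Delta_B^{P_1}$. By~\eqref{eq:F}, the vector $t-t_{P_1}$ is a combination of the coroots of $\Delta_B^{P_1}$ with nonpositive coefficients. So for $\beta\in S$ we have $\beta(t)\ge\beta(t_{P_1})>0$, and thus
\[
\beta(H_0(y))\ge\beta(T_B)+\beta(t_{P_1})>0.
\]
Let $\alpha\in S$ maximize the left side. The positivity of $T$ and (A3) give $\abs{T}+\abs{t_{P_1}-t_R}\ll\alpha(H_0(y))$. Together with Lemma~\ref{lem:partition}(2) and the bound on $H_R(y)$, this yields
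\begin{equation}\label{eq:deep}
\abs{T}+\abs{H_0(y)}\ll\alpha(H_0(y)).
\end{equation}
Every element of $\Delta_0^{P_{2,Y}}\setminus\Delta_0^{P_{1,Y}}$ is a sum of at most two elements of $\Delta_B^{P_2}$, one of which is in $S$. Hence $y\in\fs^{P_{2,Y}}$.

Group the terms of the innermost sum in pairs $P\subset Q$ with $\Delta_B^Q=\Delta_B^P\sqcup\{\alpha\}$. The two signs in a pair are opposite. Each root in $N_P\cap M_Q$ is the sum of $\alpha$ and of some elements of $\Delta_B^{P_2}$, so $d_P^Q(H_0(y))\ge\alpha(H_0(y))-C$. Proposition~\ref{prop:kappa} with $r$ large, together with~\eqref{eq:deep}, gives the required bound.
\end{proof}

\subsection{The coarse spectral expansion}

Put $\urho_P(t)=k\sum_is_i(P)t_i$, where $k=1$ in the linear case and $k=2$ in the unitary case. For $P\subset Q$ we have $\urho_P=\urho_Q$ on $\fa_Q$. If $Q\neq\Yn$, then $\urho_Q(t)=k\sum_i\abs{t_i}>0$ on $\fa_Q^+$.

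Let $a\in A_0^\infty$ satisfy $H_0(a)\in\fa_P$, and embed it diagonally in $X$ and $G$. By (L1) we have $K^c_{f,P_G}(ag,ag')=\delta_{P_G}(a)K^c_{f,P_G}(g,g')$. In both cases $\delta_{P_G}(a)=\delta_{P_X}(a)\delta_{P_Y}(a)$, and $\xi(a,a)=1$. Unfolding the sum in $\kappa_P$, substituting $x\mapsto ax$ and using~\eqref{eq:thetahom}, we find that
\begin{equation}\label{eq:hom}
k_P(y):=\int_{[X]}\kappa_P(x,y)\xi(x,y)\rd x\quad\text{satisfies}\quad
k_P(ay)=\delta_{P_Y}(a)\,e^{\urho_P(H_0(a))}k_P(y).
\end{equation}

\begin{theorem}\label{thm:spec}
The assertions of Theorem~\ref{thm:main} hold when $\bullet$ is a cuspidal datum or is empty. Moreover $I(f_+)=\sum_\chi I_\chi(f_+)$, and the sum converges absolutely.
\end{theorem}

\begin{proof}
Assertion (1) follows from Theorem~\ref{thm:conv} and (R3), by the uniformity in $c$.

Let $I^T_c$ be the integral of the modified kernel attached to $c$. Fix a sufficiently positive $T'$, and put $\lambda_Q(y)=\int_{[X]}K^{Q,T'}(x,y)\xi(x,y)\rd x$. If $H_0(a)\in\fa_Q$, then $a$ commutes with $M_Q$ and translation by $H_0(a)$ preserves each $\htau_P^Q$. So $\lambda_Q$ has the homogeneity~\eqref{eq:hom} for $Q$. By Theorem~\ref{thm:conv} it is therefore integrable on
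\[
[Y]_Q^1=\{y\in[Y]_{Q_Y}:H_Q(y)=0\},
\]
and its $L^1$-norm is bounded by a continuous seminorm of $f_+$.

Let $(x_0,y_0)\in X(\bA)\times Y(\bA)$. By~\eqref{eq:equiv} and a change of variables, $\xi(x_0,y_0)I^T_c((x_0,y_0)\cdot f_+)$ is the integral that defines $I^T_c(f_+)$, except that the truncating factor is now $\htau_P(H_0(\delta yy_0^{-1})-T_P)$. Expand this factor by (A4), with $t=H_0(\delta y)-T'_P$, and unfold. We obtain
\[
\sum_{Q\in\cF}\int_{[Y]_{Q_Y}}\Gamma'_Q\bigl(H_Q(y)-T'_Q,\ T_Q-T'_Q+b_Q(y)\bigr)\lambda_Q(y)\rd y,
\]
where $b_Q(y)=H_Q(y)-H_Q(yy_0^{-1})$. The function $b_Q$ is bounded and left $Q_Y(\bA)$-invariant. In particular Theorem~\ref{thm:conv} justifies the unfolding. Integrating first along $\fa_Q$, and using the homogeneity of $\lambda_Q$, we arrive at
\begin{equation}\label{eq:master}
\xi(x_0,y_0)\,I^T_c((x_0,y_0)\cdot f_+)=\sum_{Q\in\cF}e^{\urho_Q(T'_Q)}\int_{[Y]^1_Q}v_Q\bigl(T_Q-T'_Q+b_Q(y)\bigr)\lambda_Q(y)\rd y,
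\end{equation}
where $v_Q(t')=\int_{\fa_Q}\Gamma'_Q(t,t')e^{\urho_Q(t)}\rd t$.

In the second formula of (A4), take $\lambda=\urho_Q+s\lambda_0$ with $\lambda_0$ generic, and extract the constant Laurent coefficient at $s=0$. This gives
\[
v_Q(t')=C_Q+\sum_{Q\subset R\ne\Yn}\pi_{Q,R}(t')\,e^{\urho_R(t'_R)},
\]
where $C_Q$ is a constant and the $\pi_{Q,R}$ are polynomials. For $R\ne\Yn$ the linear form $T\mapsto\urho_R(T_R)$ is nonzero. So the right side of~\eqref{eq:master} is an exponential polynomial in $T$, and its purely polynomial part is
\[
\sum_{Q\in\cF}C_Q\,e^{\urho_Q(T'_Q)}\int_{[Y]^1_Q}\lambda_Q(y)\rd y.
\]
This depends neither on $T$ nor on $(x_0,y_0)$, and it is continuous in $f_+$. Assertions (2) and (3) follow. By dominated convergence the same expression equals $\sum_\chi c_\chi I_\chi(f_+)$. It is bounded uniformly in $c$, which proves the last statement.
\end{proof}

\section{The coarse geometric expansion}\label{s:geom}

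\subsection{Geometric kernels}

We need some further notation.
\begin{itemize}
\item In the linear case let $Z$ be the space of pairs $(w,v)$ of a row and a column of length $n$ with entries in $E^-$. Put $y(w,v)=(wy^{-1},yv)$ and $\eta_Y(y)=\eta(\det y)$. In the unitary case put $Z=V$ and $\eta_Y=1$.
\item The group $X\times Y$ acts on $G^+=G\times Z$ by $(g,z)\cdot(x,y)=(\bx^{-1}g\by,y^{-1}z)$. Let $q:G^+\to\cA$ be the categorical quotient. We embed $\cA$ in an affine space, of dimension $d$ say.
\item For $P\in\cF$, let $Z_P^0$ (resp.\ $Z_P^+$) be the sum of the weight spaces of $A_0$ in $Z$ whose weight is zero (resp.\ positive) on $\fa_P^+$.
\end{itemize}
Define a partial Fourier transform $\cS(W_+(\bA))\to\cS(Z(\bA))$ by
\begin{align*}
\Phi^\dag(w,v)&=\int_{\bA^n}\Phi(u+w)\,\psi((-1)^n\tau uv)\rd u&&\text{(linear case)},\\
\Phi^\dag(l+l')&=\int_{W(\bA)}\Phi(u+l',u-l')\,\psi(-2\Tr_{E/F}q_V(u,l))\rd u&&\text{(unitary case)},
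\end{align*}
where $l\in L(\bA)$ and $l'\in W(\bA)$. It carries $\omega(y)$, resp.\ $\omega^\vee(y)\otimes\omega(y)$, to the operator $\varphi\mapsto\eta_Y(y)\varphi(y^{-1}\,\cdot)$. In the linear case this is a change of variables. In the unitary case it holds because $(\phi_1\otimes\phi_2)^\dag(v)$ is the matrix coefficient of $\phi_1$ and $\phi_2$ at the element $2v$ of the Heisenberg group.

For $h\in H(\bA)$ let $\omega_1(h)$ be $\omega(h)$, resp.\ $\omega^\vee(h)\otimes1$. For $g=(g_1,g_2)$ put
\[
f_+^\dag(g,\cdot)=\bigl(\omega_1(g_1^{-1})f_+(g,\cdot)\bigr)^\dag.
\]
The Weil representation is smooth and of moderate growth, so $f_+\mapsto f_+^\dag$ is a topological isomorphism $\cS(G_+(\bA))\to\cS(G^+(\bA))$. The equivariance above gives
\begin{equation}\label{eq:dagequiv}
((x,y)\cdot f_+)^\dag(g^+)=\eta_Y(y)\,f_+^\dag(g^+\cdot(x,y)),\qquad g^+\in G^+(\bA).
\end{equation}
For $\fo\in\cA(F)$ the geometric kernel is
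\begin{equation}\label{eq:geom}
K_{f_+,P,\fo}(x,y)=\eta_Y(y)\sum_{\substack{(\gamma,z)\in M_{P_G}(F)\times Z_P^0(F)\\ q(\gamma,z)=\fo}}\ \int_{N_{P_G}(\bA)\times Z_P^+(\bA)}f_+^\dag\bigl((\gamma n,z+z')\cdot(x,y)\bigr)\rd n\rd z'.
\end{equation}
It converges absolutely, even after summation over $\fo$, because $f_+^\dag$ is a Schwartz function.

\begin{lemma}\label{lem:poisson}
We have $K_{f_+,P}=\sum_{\fo\in\cA(F)}K_{f_+,P,\fo}$ for every $P\in\cF$.
\end{lemma}

\begin{proof}
By~\eqref{eq:equiv} and~\eqref{eq:dagequiv} it is enough to compare the values at $(1,1)$. The left side is then $\sum_\gamma\int\ell_P(f_+(\gamma n,\cdot))\rd n$. Since $\ell_P$ is invariant under $\omega_1(M_{P_H}(F)N_{P_H}(\bA))$, it suffices to prove that
\[
\ell_P(\Phi)=\sum_{z\in Z_P^0(F)}\int_{Z_P^+(\bA)}\Phi^\dag(z+z')\rd z'.
\]
We check this one coordinate at a time.

Consider the linear case. If $s_i(P)=1$, the right side puts $w_i=0$ and integrates over $v_i$, which is evaluation at $0$ by Fourier inversion. If $s_i(P)=-1$, it puts $v_i=0$ and integrates over $w_i$, which is integration over $\bA_E$. If $s_i(P)=0$, Poisson's formula gives the sum over $F\oplus E^-=E$.

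In the unitary case, Fourier inversion gives $u_i=l'_i=0$ when $s_i(P)=1$. In the other coordinates Poisson's formula gives a sum over rational pairs $(u,l')$, and $(u,l')\mapsto(u+l',u-l')$ permutes these pairs.
\end{proof}

\subsection{The coarse geometric expansion}

The following device is taken from~\cite{BLX1}. For $f_+$ in a fixed step, the finite part of $q$ stays in a compact set on the support of $f_+^\dag$. The rational values of $q$ on this support therefore lie in a fixed lattice $\Lambda\subset F^d$. Choose $u\in C_c^\infty(F_\infty^d)$ that equals $1$ at $0$ and vanishes at the other points of $\Lambda$. For $\fo\in\cA(F)\cap\Lambda$ define $f_{+,\fo}$ by
\[
f_{+,\fo}^\dag(g^+)=u\bigl(q(g^+_\infty)-\fo\bigr)f_+^\dag(g^+),
\]
and put $f_{+,\fo}=0$ for the other $\fo$. Since $q$ is invariant, the same $\Lambda$ and $u$ serve for all translates of $f_+$. By~\eqref{eq:dagequiv}, the map $f_+\mapsto f_{+,\fo}$ then commutes with $X(\bA)\times Y(\bA)$.

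\begin{prop}\label{prop:cutoff}
We have $K_{f_{+,\fo},P}=K_{f_+,P,\fo}$ for all $P\in\cF$. For every continuous seminorm $\nu$, the sum $\sum_\fo\nu(f_{+,\fo})$ is bounded by a continuous seminorm of $f_+$.
\end{prop}

\begin{proof}
A cocharacter of $A_0$ in $\fa_P^+$, embedded diagonally in $X\times Y$, contracts $(\gamma n,z+z')$ to $(\gamma,z)$. Hence $q((\gamma n,z+z')\cdot(x,y))=q(\gamma,z)$. In the formula~\eqref{eq:geom} for any $\fo'$, the cut-off factor is thus the constant $u(\fo'-\fo)$. The first assertion now follows from Lemma~\ref{lem:poisson}.

The derivatives of $u(q(g^+_\infty)-\fo)$ have polynomial growth in $g^+$, uniformly in $\fo$. On their support, $\abs{\fo}$ is bounded by a power of the height of $g^+$. By the Leibniz rule, $\nu(f_{+,\fo})\ll(1+\abs{\fo})^{-N}$ for every $N$, and we can sum over $\Lambda$.
\end{proof}

\subsection{Synthesis of the results: the coarse relative trace formula}

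\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:spec} covers the spectral terms and the total kernel. By Proposition~\ref{prop:cutoff} we have $K^T_{f_+,\fo}=K^T_{f_{+,\fo}}$, and the seminorms of the $f_{+,\fo}$ are summable. So assertions (1)--(3) for $\fo$ follow from those for the total kernel, and $I_\fo(f_+)=I(f_{+,\fo})$.

The series $\sum_\fo f_{+,\fo}$ converges absolutely in $\cS(G_+(\bA))$. By Lemma~\ref{lem:poisson}, its sum has the same kernels $K_P$ as $f_+$, and hence the same value under $I$. The continuity of $I$ gives $I(f_+)=\sum_\fo I_\fo(f_+)$, with absolute convergence. This proves (4).
\end{proof}

\begin{remark}
In~\cite{BLX1} the unitary distributions are called $J_\bullet$, and the geometric kernels are written in terms of $f_+^\dag$, with the factor $\eta_Y$ absorbed in the character. We have corrected what we take to be two misprints in the unitary case. The function $F^{\Yn}$ in Proposition~7.5 of that paper should be evaluated at the truncated variable $y$. The definition of the transform in its Section~8 should contain $g_1^{-1}$ in place of $g_1$, in agreement with its introduction.
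\end{remark}

\subsection{A formula without truncation}

The homogeneity~\eqref{eq:hom} has a further consequence, which was not needed above. It is modelled on the regularization of theta integrals by Kudla and Rallis~\cite{KR}.

\begin{prop}
There is an element $\zeta$ of the center of the enveloping algebra of $Y(F_\infty)$ such that, for all $f_+$ and all $\bullet$,
\[
I_\bullet(f_+)=\int_{[Y]}\Bigl(\int_{[X]}K_{\zeta\cdot f_+,\bullet}(x,y)\,\xi(x,y)\rd x\Bigr)\rd y.
\]
The inner and the outer integral each converge absolutely.
\end{prop}

\begin{proof}
Let $P\in\cF$ be proper, and choose $t\in\fa_P^+$. View $t$ in $\operatorname{Lie}A_0^\infty$, and so in a Cartan subalgebra of the complexified Lie algebra of $Y(F_\infty)$. Let $\mathcal W$ be the Weyl group of this subalgebra, and let $\rho$ be the half sum of a positive system for which $t$ is dominant. Let $\zeta_P$ be the central element whose Harish-Chandra polynomial is
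\[
\lambda\longmapsto\prod_{w\in\mathcal W}\bigl(\lambda(wt)-\rho(t)-\urho_P(t)\bigr).
\]
The function $k_P$ is left $N_{P_Y}(\bA)$-invariant, so $\zeta_P$ acts on it through its image in the center of the enveloping algebra of $M_{P_Y}$. This image is divisible by $t-\rho(t)-\urho_P(t)$, so~\eqref{eq:hom} gives $\rR(\zeta_P)k_P=0$. On the trivial representation $\zeta_P$ acts by a nonzero scalar, because $\rho(wt)\le\rho(t)$ and $\urho_P(t)>0$.

Let $\zeta$ be the product of the $\zeta_P$, scaled to act by $1$ on the trivial representation. Theorem~\ref{thm:main}(3) gives $I_\bullet(\zeta\cdot f_+)=I_\bullet(f_+)$. In $I^T_\bullet(\zeta\cdot f_+)$, every term with $P\ne\Yn$ vanishes after integration over $[X]$; for $\bullet=\fo$ one applies this to $f_{+,\fo}$. What remains is the stated integral, which is independent of $T$.
\end{proof}

\end{document}
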